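\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gp}{\operatorname{gp}}

\begin{document}

\title{$\nn_0$ Is the Only Finitely Generated Bi-HF Positive Semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baeth, Chapman, and Gotti asked whether $\nn_0$ is the only positive semiring whose additive and multiplicative monoids are both half-factorial. The answer is known to be negative in general. We prove that it is affirmative for finitely generated semirings, in a much stronger form: if $S\ne\nn_0$ is a finitely generated additively reduced semidomain, then at most one of its two monoids has finite elasticity. Without finite generation, we show that the two elasticities can be prescribed independently. We also construct a positive semiring other than $\nn_0$ that is additively factorial and multiplicatively half-factorial, which answers a question of Bilakanti, Gotti, Kandasamy, and Polo.
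\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

A semidomain is a subsemiring of a field, and a positive semiring is a subsemiring of $\rr_{\ge0}$. A semidomain $S$ carries two monoids, $(S,+)$ and $S^\bullet=S\setminus\{0\}$, and one would like to know how far distributivity ties the factorizations in one of them to those in the other. The basic numerical measure of non-unique factorization in an atomic monoid is its elasticity, the supremum of the ratios between the lengths of two factorizations of the same element. The monoid is half-factorial when its elasticity is $1$. We call $S$ a bi-UFS (resp., a bi-HFS) if both of its monoids are factorial (resp., half-factorial).

Baeth, Chapman, and Gotti conjectured that $\nn_0$ is the only positive bi-UFS, and they asked whether it is even the only positive bi-HFS~\cite[Conjecture~7.7 and Question~7.8(1)]{BCG21}. After partial results in~\cite{DGZ26,GGHL26,BGKLLPYY26}, the conjecture was proved by Graia~\cite[Theorem~4.3]{Gra26}. His theorem has since been extended to length-factorial monoids by Gotti, Graia, and Panse~\cite{GGP26} and to Krull monoids by Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26}. These proofs rely on prime elements or on divisor theories in $S^\bullet$, and a condition on lengths provides neither.

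Much less is known about lengths. There are bi-HFSs other than $\nn_0$ and the half-factorial domains, and some of them are positive~\cite{GPR24,GGHL26}. In the other direction, Deng, Gotti, and Zeng showed that $\nn_0$ is the only bi-HFS of the form $\nn_0[q]$ with $q\in\qq_{>0}$~\cite[Corollary~5.4]{DGZ26}. Infinite multiplicative elasticity has been established for $\nn_0[x]$, for certain quadratic semirings $\nn_0[\alpha]$, and for large classes of monoid semidomains~\cite{CCMS09,CF19,CP23}. For related work on monogenic and finitely generated semidomains, see~\cite{DGLP26,CGY26}. Finally, it is left open in~\cite{BGKP26} whether $\nn_0$ is the only positive semiring whose additive monoid is Krull and whose multiplicative monoid is transfer Krull, a property shared by Krull monoids and half-factorial monoids.

In this paper, we show that finite generation decides whether additive and multiplicative lengths constrain each other. Our main result is Theorem~\ref{t:main}. Let $S\ne\nn_0$ be a finitely generated additively reduced semidomain, of any transcendence degree. \emph{If $(S,+)$ has finite elasticity, then $S^\bullet$ has infinite elasticity and is not transfer Krull.} In fact, products of two atoms already have factorizations of unbounded length. Thus $\nn_0$ is the only finitely generated positive bi-HFS. The same conclusion holds, with no hypothesis on $(S,+)$, for every positive semiring other than $\nn_0$ that is generated by finitely many real numbers greater than $1$.

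Without finite generation the constraint disappears. By Theorem~\ref{t:independence}, an additively factorial positive semiring can have exactly the multiplicative sets of lengths of any prescribed nontrivial countable reduced monoid. In particular, it can be multiplicatively half-factorial, so the question in~\cite{BGKP26} has a negative answer. Moreover, every pair in $[1,\infty]^2$ is the pair of elasticities of a positive semiring.

Section~\ref{s:prelim} contains notation and preliminary lemmas. In Section~\ref{s:obstructions} we give two obstructions to finite multiplicative elasticity. The first transports factorizations of polynomials with coefficients $0$ and $1$ into $S$, and the second uses Hecke's equidistribution of primes. In Section~\ref{s:main} we show, by Diophantine approximation, that one of the two always applies. Section~\ref{s:independence} treats semirings that are not finitely generated.

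\section{General notation and preliminary lemmas} \label{s:prelim}

All monoids are commutative and cancellative, and we refer to~\cite{GH06,GZ20} for background. A monoid $M$ is a \emph{BFM} if for each $x\in M$ there is a bound on the number of nonunits in a product equal to $x$. Every BFM is atomic. For an atomic monoid $M$, we denote its elasticity by $\rho(M)$, and we let $\rho_2(M)$ be the supremum of the lengths of the factorizations of products of two atoms. Thus $\rho_2(M)\le2\rho(M)$. The phrase ``$M$ has finite elasticity'' includes atomicity, and so it implies that $M$ is a BFM.

A homomorphism $\theta\colon M\to B$ is a \emph{transfer homomorphism} if it is surjective up to units, it maps nonunits to nonunits, and every decomposition $\theta(x)=bc$ lifts, up to units, to a decomposition of $x$. Such a map preserves atoms and sets of lengths. A monoid $B$ is \emph{Krull} if there is a homomorphism $\partial$ from $B$ to a free commutative monoid $\nn_0^{(I)}$ such that $\partial(b)\le\partial(c)$ implies $b\mid c$. A monoid is \emph{transfer Krull} if it has a transfer homomorphism to a Krull monoid. Half-factorial monoids are transfer Krull. The next lemma records two standard consequences of the definitions (compare~\cite[Section~2]{BGKP26}).

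\begin{lemma} \label{l:transfer}
Let $M$ be a transfer Krull monoid.
\begin{enumerate}
\item[(1)] No atom of $M$ has the form $yz$, where $y\in\gp(M)$ and both $y^2$ and $z$ are nonunits of $M$.
\item[(2)] For each $s\in M$ there is $N\in\nn$ such that, for every atom $w$, the element $sw$ is not a product of more than $N$ nonunits.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\theta$ and $\partial$ as above, extend $\psi=\partial\theta$ to $\gp(M)$. On $M$, the map $\psi$ vanishes exactly at the units. In (1), the vectors $\psi(y)$ and $\psi(z)$ are nonnegative and nonzero. Hence $\theta(z)$ is a nonunit proper divisor of $\theta(yz)$, and so $yz$ is not an atom.

For (2), let $k$ be the sum of the coordinates of $\psi(s)$, and let $sw=b_1\cdots b_l$ with nonunits $b_i$. There is a set $J$ of at most $k$ indices with $\psi(s)\le\sum_{i\in J}\psi(b_i)$. Then $\prod_{i\notin J}\theta(b_i)$ divides the atom $\theta(w)$, and so $l\le k+1$.
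\end{proof}

A semidomain is \emph{additively reduced} if no nonempty sum of nonzero elements is zero. Until the end of Section~\ref{s:main}, unless otherwise stated, $S=\nn_0[a_1,\dots,a_n]$ is an additively reduced semidomain with fixed generators $a_i\in S\setminus\{0,1\}$. We put $R=S-S$ and let $K$ be the field of fractions of $R$, which has characteristic zero. A \emph{monomial} is an element $a_1^{e_1}\cdots a_n^{e_n}$ of $S$ with all $e_i\in\nn_0$, and $G$ is the subgroup of $K^\times$ generated by the monomials. Every element of $S^\bullet$ is a sum of monomials. Every $a\in S^\bullet\setminus\{1\}$ has infinite order, because $a^k=1$ would give $1+a+\dots+a^{k-1}=0$.

We will use the finiteness theorem for unit equations, due to Evertse and to van der Poorten and Schlickewei, in the following form.

\begin{theorem}[{\cite[Theorem~1.1]{ESS02}}] \label{t:unit}
Let $\Gamma$ be a finitely generated multiplicative subgroup of a field of characteristic zero, and let $N\in\nn$. There is a finite set $E\subseteq\Gamma$ with the following property. If $r\le N$, the elements $g_1,\dots,g_r\in\Gamma$ have sum zero, and no proper nonempty subsum is zero, then $g_i/g_j\in E$ for all $i,j$.
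\end{theorem}

\begin{lemma} \label{l:bf}
If $(S,+)$ is a BFM, then so is $S^\bullet$.
\end{lemma}

\begin{proof}
Fix $x\in S^\bullet$, and take $N$ such that $x$ is not a sum of more than $N$ nonzero elements. If $x=\mu_1+\dots+\mu_r$ with monomials $\mu_i$, then $x-\mu_1-\dots-\mu_r$ has no vanishing proper subsum. By Theorem~\ref{t:unit}, all the $\mu_i$ lie in a finite set $F$ that depends only on $x$.

Suppose that $x=d_1\cdots d_l$ with nonunits $d_i$. Write each $d_i$ as a sum of monomials and expand. This shows that at most $\log_2N$ of the $d_i$ fail to be monomials. It also shows that some element of $F$ is divisible, in the monoid of monomials, by a product of at least $l-\log_2N$ nonunits. That monoid is finitely generated, and hence a BFM~\cite[Section~2.7]{GH06}. Therefore $l$ is bounded.
\end{proof}

A \emph{Newman polynomial} is a polynomial with coefficients in $\{0,1\}$ and constant term $1$. We call it \emph{indecomposable} if it is an atom of $\nn_0[t]^\bullet$. It is known that $\nn_0[t]^\bullet$ has infinite elasticity and, by an example of Kainrath, that it is not root-closed (see~\cite{CCMS09} and~\cite[Example~5.2]{CF19}). We need both failures to be witnessed by Newman polynomials.

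\begin{lemma} \label{l:newman}
The following statements hold.
\begin{enumerate}
\item[(1)] For each $l\in\nn$ there are indecomposable Newman polynomials $P$ and $P'$ such that $PP'=Q_0\cdots Q_l$, where $Q_i\in\nn_0[t]$ and $Q_i(1)\ge2$ for all $i$.
\item[(2)] There is an indecomposable Newman polynomial $P=YZ$, where $Y\in\zz[t]$, both $Y^2$ and $Z$ lie in $\nn_0[t]$, and $Y(1),Z(1)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to Laurent polynomials in several variables. Call such a polynomial $f$, with coefficients in $\{0,1\}$ and at least two terms, indecomposable if it is not a product of two Laurent polynomials over $\nn_0$ with coefficient sums at least $2$. Let $A\subseteq\zz^m$ be its support, and let $\kappa\colon\zz^m\to\zz$ be a homomorphism that is injective on $A+A$. One $\kappa$ can be chosen for finitely many $f$ at once. For a Laurent polynomial $g$ with nonzero coefficient sum, let $g^\kappa\in\zz[t]$ be its image under $\mathbf x^\alpha\mapsto t^{\kappa(\alpha)}$, divided by the lowest power of $t$ that occurs. The map $g\mapsto g^\kappa$ is multiplicative, and it preserves coefficient sums and nonnegativity of coefficients.

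We claim that $f^\kappa$ is an indecomposable Newman polynomial if $f$ is indecomposable. After translating $A$, we may assume that $0\in A$ and $\kappa\ge0$ on $A$. If $f^\kappa=QQ'$ in $\nn_0[t]$, then $Q$ and $Q'$ have constant term $1$, so their exponents lie in $\kappa(A)$. They therefore lift to Laurent polynomials supported on $A$, and the product of the lifts is $f$ because $\kappa$ is injective on $A+A$. This proves the claim, so it suffices to find Laurent examples.

For (1), use variables $x_1,\dots,x_l,T$, and set
\[
z=\prod_i(1+x_i),\qquad y=T+\prod_i(1-x_i+x_i^2),\qquad f'=Tz+\prod_i(1+x_i+x_i^2).
\]
Both $f'$ and $f=yz=Tz+\prod_i(1+x_i^3)$ have coefficients in $\{0,1\}$. The polynomials $y$ and $f'$ are linear in $T$ with coprime coefficients, so they are irreducible in the Laurent ring over $\zz$. In a nontrivial decomposition of $f$, one factor would be associated to $y\prod_{i\in J}(1+x_i)$ for a proper subset $J$ of the indices. This polynomial has constant term $1$, and its coefficient at $x_j$ is $-1$ for $j\notin J$. Hence $f$ and $f'$ are indecomposable. Finally, $ff'=(yf')\prod_i(1+x_i)$, and
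\[
yf'=T^2z+T\prod_i(1+x_i^3)+T\prod_i(1+x_i+x_i^2)+\prod_i(1+x_i^2+x_i^4)
\]
has nonnegative coefficients.

For (2), use variables $x,w,T_1,T_2,T_3$, put $(c_1,c_2,c_3)=(x,x^{-1},1)$, and set
\[
g=x+x^{-1}+w+w^{-1}+\sum_{j=1}^3\big(T_j(1+w)+c_jT_j^{-1}(1+w^{-1})\big),\qquad y=g-1.
\]
Each of the sixteen terms of $g$ is a product of two distinct terms of $g$. Indeed, $x^{\pm1}$ arises as $T_j\cdot c_jT_j^{-1}$ with $j\in\{1,2\}$, we have $w=T_3w\cdot T_3^{-1}$ and $w^{-1}=T_3\cdot T_3^{-1}w^{-1}$, and each remaining term is $w^{\pm1}$ times another one. Hence $y^2=g^2-2g+1$ has nonnegative coefficients. Also,
\[
f=(1+x)y=x^{-1}+x^2+(1+x)(g-x-x^{-1})
\]
has coefficients in $\{0,1\}$.

Since $y$ has coefficients of both signs, $f$ is indecomposable once we know that $y$ is irreducible. Write $T_1y=(1+w)T_1^2+y_1T_1+x(1+w^{-1})$ with $y_1$ free of $T_1$. As $1+w$ does not divide $y_1$, a proper factorization would have the form $(pT_1+q)(p'T_1+q')$, where $p,q,p',q'$ divide $1+w$. Then $y_1=pq'+p'q$ would involve at most two monomials in $T_2$ and $T_3$, whereas it involves five.
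\end{proof}

\section{Two multiplicative obstructions} \label{s:obstructions}

In this section we assume that $(S,+)$ is a BFM, so that $S^\bullet$ is atomic by Lemma~\ref{l:bf}.

A monomial $X\ne1$ is \emph{$k$-rigid} if, for every nonempty $A\subseteq\{0,\dots,k\}$, the only way to write $\sum_{j\in A}X^j$ as a sum of monomials is the given one, up to order.

\begin{theorem} \label{t:rigid}
If $S$ has a $k$-rigid monomial for every $k\in\nn$, then $\rho_2(S^\bullet)=\infty$ and $S^\bullet$ is not transfer Krull.
\end{theorem}

\begin{proof}
Let $X$ be $k$-rigid. Taking $A=\{0\}$ shows that $1$ is an additive atom, and so a sum of two nonzero elements is never a unit. In particular, $Q(X)$ is a nonunit whenever $Q\in\nn_0[t]$ and $Q(1)\ge2$.

We claim that $P(X)$ is an atom of $S^\bullet$ for every indecomposable Newman polynomial $P$ of degree at most $k$. Suppose that $P(X)=de$, and write $d=\sum_id_i$ and $e=\sum_je_j$ as sums of monomials. By rigidity, the products $d_ie_j$ are the terms of $P(X)$, each occurring once. We may assume that $d_1e_1=1$. Write $d_ie_1=X^{b_i}$ and $d_1e_j=X^{c_j}$. Then $d_ie_j=X^{b_i+c_j}$. Since $X$ has infinite order, $P=\big(\sum_it^{b_i}\big)\big(\sum_jt^{c_j}\big)$. One of these factors equals $1$, so $d=d_1$ or $e=e_1$. Both $d_1$ and $e_1$ are units, and the claim follows.

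Now evaluate the polynomials of Lemma~\ref{l:newman} at a $k$-rigid monomial $X$, with $k$ large. Part (1) gives two atoms whose product is a product of $l+1$ nonunits, and so $\rho_2(S^\bullet)=\infty$. Part (2) gives an atom $Y(X)Z(X)$, where $Y(X)=P(X)/Z(X)$ lies in $\gp(S^\bullet)$ and both $Y(X)^2$ and $Z(X)$ are nonunits of $S^\bullet$. By Lemma~\ref{l:transfer}(1), $S^\bullet$ is not transfer Krull.
\end{proof}

Semirings such as $\nn_0[\sqrt2]$ need a different argument. We say that $S$ is \emph{dominated} if $K$ is a number field, $S$ is contained in its ring of integers $\oo_K$, and there is an embedding $\iota\colon K\to\rr$ such that $|\sigma(x)|\le\iota(x)$ for all $x\in S$ and all embeddings $\sigma\colon K\to\cc$.

In the number field case we write $V=K\otimes_\qq\rr$, extend each $\sigma$ to $V$, and let $C\subseteq V$ be the convex cone generated by $S$. This cone is closed under multiplication and has nonempty interior $C^\circ$. Such cones and their dominant embeddings were used earlier in~\cite[Section~4]{BGKP26}, and Perron--Frobenius theory was brought to the subject in~\cite{BGKLLPYY26}. We also need the following consequence of the equidistribution theorem of Hecke and Mitsui.

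\begin{theorem}[{\cite{Hec20,Mit56}; see also~\cite{Kai22}}] \label{t:hecke}
Let $K$ be a number field and let $f\in\nn$. Every nonempty open cone in $K\otimes_\qq\rr$ contains infinitely many prime elements of $\oo_K$ that are congruent to $1$ modulo $f$.
\end{theorem}

\begin{theorem} \label{t:dominated}
If $S\ne\nn_0$ is dominated, then $\rho_2(S^\bullet)=\infty$ and $S^\bullet$ is not transfer Krull.
\end{theorem}

\begin{proof}
Since $S\ne\nn_0$, we have $K\ne\qq$. The ring $R$ is an order in $K$, and so it is a lattice in $V$ containing $f\oo_K$ for some $f\in\nn$. Fix a norm on $V$. For a sequence $(x_m)$ in $R$ and an invertible $p\in V$, write $x_m\leadsto p$ if $\|x_m\|\to\infty$ and $x_m/\|x_m\|\to p/\|p\|$. This relation is compatible with products. By Theorem~\ref{t:hecke}, for every invertible $p$ there are prime elements $x_m$ of $\oo_K$, lying in $R$, with $x_m\leadsto p$.

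\smallskip
\textsc{Step 1:} \emph{If $x_m\leadsto p$ and $p\in C^\circ$, then $x_m\in S$ for large $m$.} The point $p$ is interior to a cone $C_0$ generated by finitely many $s_1,\dots,s_r\in S$. Each element of $R\cap C_0$ is an $\nn_0$-combination of the $s_i$ plus an element of the finite set $D=R\cap\sum_i[0,1)s_i$. As $R=S-S$, there is $c\in S$ with $c+D\subseteq S$. Hence $c+(R\cap C_0)\subseteq S$, and $x_m-c\in C_0$ for large $m$.

\smallskip
\textsc{Step 2:} \emph{A distance from the boundary.} For invertible $x\in V$, put
\[
\varphi_\sigma(x)=\log|\iota(x)|-\log|\sigma(x)|\qquad\text{and}\qquad\varphi(x)=\sum_\sigma\varphi_\sigma(x).
\]
These maps are continuous homomorphisms, they are invariant under real scaling, and they are nonnegative on $S^\bullet$. The linear form $\sum_\sigma(\iota-\operatorname{Re}\sigma)$ is nonnegative on $C$, and it is nonzero because $K\ne\qq$. So it takes the value $1$ at some $b\in C^\circ$. Put $p_\lambda=\exp(\lambda b)$ for $\lambda\in\rr$. Then $\varphi(p_\lambda)=\lambda$. If $\lambda>0$, then $p_\lambda\in C^\circ$, since it is the sum of $\lambda b\in C^\circ$ and an element of the closure of $C$.

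For a unit $\varepsilon$ of $\oo_K$ we have $\varphi(\varepsilon)=[K:\qq]\log|\iota(\varepsilon)|$. Thus the units with $|\varphi_\sigma(\varepsilon)|\le1$ for all $\sigma$ have bounded conjugates and form a finite set. Only $\pm1$ make every $\varphi_\sigma$ vanish. Hence there is $\delta>0$ such that
\begin{equation} \label{e:units}
\varepsilon\in\oo_K^\times\ \text{ and }\ |\varphi_\sigma(\varepsilon)|<3\delta\ \text{ for all }\sigma\quad\Longrightarrow\quad\varepsilon=\pm1.
\end{equation}

\smallskip
\textsc{Step 3:} \emph{The atoms.} By taking a late term of a sequence of primes $x_m\leadsto p_{2\delta}$, we find a prime element $s$ of $\oo_K$ such that $s\in S$, $\varphi(s)<3\delta$, and $sp_{-\delta}\in C^\circ$. If $s=de$ in $S$, then one factor, say $d$, is a unit of $\oo_K$, and $0\le\varphi_\sigma(d)\le\varphi(s)$ for all $\sigma$. By \eqref{e:units} we get $d=1$, as $-1\notin S$. Thus $s$ is an atom of $S^\bullet$.

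Given $l\in\nn$, put $\tau=2\delta/(2l-1)$, so that $l\tau\le2\delta$ and $l\tau-\delta=\tau/2$. Choose primes $y_m\leadsto p_{-\delta}$ and $z_m\leadsto p_\tau$. Then $sy_m\leadsto sp_{-\delta}$ and $y_mz_m^l\leadsto p_{\tau/2}$. By Step~1, for large $m$ the elements $y=y_m$, $z=z_m$, and $w=yz^l$ satisfy
\[
z,\ sy,\ w\in S,\qquad\varphi(w)<\varphi(z),\qquad l\varphi(z)<3\delta.
\]
Suppose that $w=de$ in $S$. We may assume that $y$ divides $e$ in $\oo_K$, so that $d=\varepsilon z^j$ with $\varepsilon\in\oo_K^\times$ and $0\le j\le l$. For every $\sigma$, both $\varphi_\sigma(d)$ and $j\varphi_\sigma(z)$ lie in $[0,3\delta)$. By \eqref{e:units} we have $\varepsilon=\pm1$, and $\varepsilon=1$ because $\iota$ is positive on $S^\bullet$. Now $j\varphi(z)=\varphi(d)\le\varphi(w)<\varphi(z)$, so $j=0$ and $d=1$. Thus $w$ is an atom of $S^\bullet$.

The element $sw=(sy)z^l$ is a product of $l+1$ nonunits. Since $l$ is arbitrary and $s$ does not depend on it, $\rho_2(S^\bullet)=\infty$, and $S^\bullet$ is not transfer Krull by Lemma~\ref{l:transfer}(2).
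\end{proof}

\section{Finitely generated semidomains} \label{s:main}

We now produce the hypotheses of Theorems~\ref{t:rigid} and~\ref{t:dominated}.

\begin{lemma} \label{l:bounded}
Let $a\ne1$ be a monomial all of whose powers are additive atoms. Suppose that for each $k$ there is $N$ such that no sum of at most $k+1$ powers of $a$ is a sum of more than $N$ nonzero elements. Then, for each $k$, the monomial $a^m$ is $k$-rigid for all large $m$.
\end{lemma}

\begin{proof}
Fix $k$. Let $E$ be given by Theorem~\ref{t:unit} for the group $\pm G$ and for sums of at most $N+k+1$ terms. Since $a$ has infinite order, for large $m$ the element $X=a^m$ satisfies $X^j\notin E$ for $1\le j\le k$.

Suppose that $\sum_{j\in A}X^j=\mu_1+\dots+\mu_r$, where $A\subseteq\{0,\dots,k\}$ and the $\mu_i$ are monomials. Then $r\le N$. Partition the terms of $\sum_jX^j-\sum_i\mu_i$ into minimal vanishing subsums. Each subsum contains some $X^j$ because $S$ is additively reduced, and it contains only one by the choice of $m$. It therefore expresses the additive atom $X^j$ as a sum of some of the $\mu_i$, and so it reads $X^j=\mu_i$.
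\end{proof}

A \emph{dimension function} on $S$ is a semiring homomorphism $\chi\colon S\to\rr$, not necessarily injective, with $\chi(x)\ge1$ for all $x\in S^\bullet$. If one exists, then $x$ is not a sum of more than $\chi(x)$ nonzero elements, and so $(S,+)$ is a BFM.

\begin{lemma} \label{l:dimension}
Suppose that $S$ has a dimension function $\chi$ with $\chi(a_i)>1$ for all $i$. Then either $S$ is dominated or $S$ has a $k$-rigid monomial for every $k$.
\end{lemma}

\begin{proof}
Assume that $S$ is not dominated. We first choose an absolute value $|\cdot|$ on $K$ with $|a_i|>\chi(a_i)$ for some $i$.

\smallskip
\textsc{Case 1:} \emph{Some $a_i$ is transcendental.} Complete $a_i$ to a transcendence basis of $K$, and extend the valuation $-\deg_{a_i}$ to $K$. This gives a discrete valuation $v$ that is trivial on $\qq$ and satisfies $v(a_i)<0$. Put $|x|=\Lambda^{-v(x)}$ with $\Lambda$ large.

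\smallskip
\textsc{Case 2:} \emph{$K$ is a number field.} The extension of $\chi$ to $R$ is injective, since every nonzero element of $R$ divides a nonzero integer. So $\chi$ extends to an embedding $K\to\rr$. If some $a_i$ is not integral, take a large power of a non-archimedean absolute value that exceeds $1$ at $a_i$. Otherwise, since $S$ is not dominated, $|\sigma(a_i)|>\chi(a_i)$ for some $i$ and some embedding $\sigma$, and we take $|\sigma(\cdot)|$.

\smallskip
In both cases, let $\gamma>1$ be the maximum of $\log|a_i|/\log\chi(a_i)$, and let $a$ be a generator attaining it. Then $|\mu|\le\chi(\mu)^\gamma$ for every monomial $\mu$. Since $\gamma>1$, it follows that
\begin{equation} \label{e:size}
|s|\le\chi(s)^\gamma\quad\text{for all }s\in S.
\end{equation}
Fix $k$, and put $X=a^m$ and $\xi=\chi(X)$, so that $|X|=\xi^\gamma$. We take $m$ large, and implied constants do not depend on $m$.

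Suppose that $w=\sum_{i\in A}X^i=\mu_1+\dots+\mu_r$, where $A\subseteq\{0,\dots,k\}$ and $\mu_1$ has the largest value of $\chi$ among the monomials $\mu_i$. Let $j=\max A$, and consider the elements $q=w-X^j$ and $q'=w-\mu_1$ of $S$. We have $\chi(q)\le2\xi^{j-1}$ and $|q|\le2\xi^{\gamma(j-1)}$. Hence
\[
\xi^{\gamma j}-2\xi^{\gamma(j-1)}\le|w|\le\sum_i\chi(\mu_i)^\gamma\le\chi(\mu_1)^{\gamma-1}\big(\xi^j+2\xi^{j-1}\big).
\]
Together with $\chi(\mu_1)\le\chi(w)$, this gives $\chi(\mu_1)=\xi^j(1+O(\xi^{-1}))$. Thus $\chi(q')=O(\xi^{j-1})$, and $|q'|=O(\xi^{\gamma(j-1)})$ by \eqref{e:size}. The element $g=\mu_1/X^j$ of $G$ satisfies $g-1=(q-q')/X^j$, and so
\begin{equation} \label{e:close}
|g-1|=O(\xi^{-\gamma})\qquad\text{and}\qquad\log\big(\chi(\mu_1)/\xi^j\big)=O(\xi^{-1}).
\end{equation}
We claim that $g=1$ once $m$ exceeds a bound that depends only on $k$.

In Case 1, consider the groups $G_h=\{u\in G: v(u-1)\ge h\}$ for $h\in\nn$. Each quotient $G_h/G_{h+1}$ embeds in the additive group of the residue field, which has characteristic zero. So every strict inclusion $G_{h+1}\subsetneq G_h$ lowers the rank. Since $G$ is finitely generated, the chain stabilizes, and it does so at $\bigcap_hG_h=\{1\}$. The first estimate in \eqref{e:close} now gives $g=1$ for large $m$.

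In Case 2, the exponents of $\mu_1$ are $O(m)$, because $\chi(\mu_1)\le2\xi^k$ and all $\chi(a_i)>1$. Thus $\log\chi(g)=\sum_ib_i\log\chi(a_i)$ with integers $b_i=O(m)$. By Baker's theorem~\cite[Theorem~3.1]{Bak75}, such a linear form in logarithms of fixed algebraic numbers is either zero or at least $m^{-c}$ in absolute value, for a constant $c$. Since $\xi=\chi(a)^m$, the second estimate in \eqref{e:close} forces $\chi(g)=1$ for large $m$. Hence $g=1$.

We have shown that $\mu_1=X^j$. Cancelling this term and using induction on $|A|$, we conclude that $X$ is $k$-rigid.
\end{proof}

\begin{lemma} \label{l:perron}
If the monoid $(S,+)$ is finitely generated, then $S$ is dominated.
\end{lemma}

\begin{proof}
The ring $R$ is a finitely generated $\zz$-module, so $K$ is a number field and $S\subseteq\oo_K$. The cone $C$ is generated by finitely many elements of $S^\bullet$, and so it is closed. It contains no line: a nontrivial relation with nonnegative real coefficients among these rational vectors would yield one with coefficients in $\nn_0$.

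Take $b\in C^\circ$. Multiplication by $s\in S^\bullet$ is a linear automorphism of $V$ that maps $C$ into $C$, so $sb\in C^\circ$. Hence multiplication by $b$ maps $C\setminus\{0\}$ into $C^\circ$. By the Perron--Frobenius theorem for cones~\cite[Chapter~1, Section~3]{BP94}, this map has a simple positive eigenvalue that exceeds the modulus of every other eigenvalue. Its eigenvalues are the numbers $\sigma(b)$. So there is a unique embedding $\iota_b$ with $\iota_b(b)>|\sigma(b)|$ for all $\sigma\ne\iota_b$, and uniqueness forces $\iota_b$ to be real. The map $b\mapsto\iota_b$ is locally constant on the connected set $C^\circ$, so it has a single value $\iota$. By continuity, $|\sigma(x)|\le\iota(x)$ for all $x\in C$.
\end{proof}

\begin{theorem} \label{t:main}
Let $S\ne\nn_0$ be a finitely generated additively reduced semidomain. Suppose that $(S,+)$ has finite elasticity or that $S$ has a dimension function. Then $S^\bullet$ is a BFM with $\rho_2(S^\bullet)=\infty$, and it is not transfer Krull. In particular, $S^\bullet$ has infinite elasticity.
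\end{theorem}

\begin{proof}
Under either hypothesis $(S,+)$ is a BFM, and so is $S^\bullet$ by Lemma~\ref{l:bf}. By Theorems~\ref{t:rigid} and~\ref{t:dominated}, it suffices to show that $S$ is dominated or has a $k$-rigid monomial for every $k$.

Suppose that $(S,+)$ has finite elasticity $\rho$. If it has only finitely many atoms, then Lemma~\ref{l:perron} applies. Otherwise, since every additive atom is a monomial, there is a generator $a$ that occurs with unbounded exponent in the additive atoms. A multiplicative divisor of an additive atom is an additive atom, by distributivity. Hence all powers of $a$ are additive atoms. A sum of at most $k+1$ of them is not a sum of more than $\rho(k+1)$ nonzero elements, and Lemma~\ref{l:bounded} applies.

Suppose instead that $\chi$ is a dimension function. If $\chi(a)=1$ for some generator $a$, then all powers of $a$ are additive atoms, and Lemma~\ref{l:bounded} applies with $N=k+1$. Otherwise Lemma~\ref{l:dimension} applies.
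\end{proof}

The following two corollaries are immediate. For the second, the inclusion of $S$ in $\rr$ is a dimension function.

\begin{cor} \label{c:bihf}
For a finitely generated additively reduced semidomain $S$, and in particular for a finitely generated positive semiring, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S=\nn_0$.
\item[(b)] $S$ is a bi-HFS.
\item[(c)] Both $(S,+)$ and $S^\bullet$ have finite elasticity.
\item[(d)] $(S,+)$ has finite elasticity and $S^\bullet$ is transfer Krull.
\end{enumerate}
\end{cor}

\begin{cor} \label{c:large}
If $\alpha_1,\dots,\alpha_n\ge1$ are real numbers that are not all integers, then the multiplicative monoid of $\nn_0[\alpha_1,\dots,\alpha_n]$ has infinite elasticity and is not transfer Krull.
\end{cor}

The hypotheses on the additive monoid in Theorem~\ref{t:main} cannot simply be dropped.

\begin{example}
Finite elasticity cannot be weakened to the BFM property. Let $u=(3+\sqrt5)/2$. The pairs $(u^i,u^{i+1})$ with $i\in\zz$ are bases of the ring of integers of $\qq(\sqrt5)$, and their cones cover its totally positive elements. So $S=\nn_0[u,u^{-1}]$ consists of $0$ and all totally positive integers of this field. The trace shows that $(S,+)$ is a BFM, while $S^\bullet$ is factorial because the narrow class number is $1$.
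\end{example}

\begin{example}
Additive reducedness is also needed. The semidomain $\nn_0[x,-x]=\nn_0+x\zz[x]$ is finitely generated and is not a ring. Its additive monoid is the direct sum of $\nn_0$ and a group. Its multiplicative atoms are $\pm x$ and the prime elements of $\zz[x]$ with positive constant term. Hence it is a bi-HFS.
\end{example}

\section{Semirings that are not finitely generated} \label{s:independence}

We now show that the remaining hypothesis, finite generation, is essential in the strongest sense. We will split elements one at a time by adjoining $t$ and $x/t$ for a transcendental $t$. This device is familiar for integral domains, where it appears in the work of Roitman~\cite{Roi93}; for a realization theorem in that setting, see Coykendall and Mammenga~\cite{CM11}. The point here is that it preserves the additive structure and can be made compatible with a prescribed length function.

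Fix a countable reduced monoid $H\ne\{1\}$, written multiplicatively. Call a pair $(T,\theta)$ \emph{admissible} if $T$ is a countable positive semiring with $T^\bullet\subseteq[1,\infty)$, and $\theta\colon T^\bullet\to H$ is a surjective homomorphism with $\theta^{-1}(1)=\{1\}$.

\begin{lemma} \label{l:split}
Let $(T,\theta)$ be admissible, and suppose that $\theta(x)=bc$ with $x\in T^\bullet$ and $b,c\in H\setminus\{1\}$. Then $(T,\theta)$ extends to an admissible pair $(T',\theta')$ in which $x=de$ with $\theta'(d)=b$ and $\theta'(e)=c$. Moreover, $T'$ is a free $T$-semimodule with a basis containing $1$.
\end{lemma}

\begin{proof}
Since $\theta(x)\ne1$, we have $x>1$. Choose $t\in(1,x)$ transcendental over the countable field generated by $T$, and let $T'=T[t,x/t]$. Its nonzero elements are at least $1$. Put $e_i=t^i$ for $i\ge0$ and $e_i=(x/t)^{-i}$ for $i<0$. Each product $e_ie_j$ is $e_{i+j}$ times a nonnegative power of $x$. As $t$ is transcendental, $T'=\bigoplus_{i\in\zz}Te_i$.

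Regard a nonzero $f=\sum_{i=p}^qf_ie_i$, with $f_p,f_q\in T^\bullet$, as a Laurent polynomial in $t$. It has order $p$, degree $q$, and a leading coefficient $\operatorname{lc}(f)\in T^\bullet$. The formula
\[
\theta'(f)=\theta(\operatorname{lc}(f))\,b^q\,b^{q-p}
\]
defines a homomorphism to $\gp(H)$ that extends $\theta$. If $q\ge0$, then $\theta'(f)=\theta(f_q)b^qb^{q-p}$. If $q<0$, then $\operatorname{lc}(f)=f_qx^{-q}$, and so $\theta'(f)=\theta(f_q)c^{-q}b^{q-p}$. Thus $\theta'$ takes values in $H$. Since $H$ is reduced, $\theta'(f)=1$ forces $p=q=0$ and $f_0=1$. Finally, $\theta'(t)=b$ and $\theta'(x/t)=c$.
\end{proof}

\begin{theorem} \label{t:independence}
Let $A$ be a submonoid of $\nn_0^{(\nn)}$, and let $H\ne\{1\}$ be a countable reduced monoid. There is a positive semiring $S\ne\nn_0$, with $S^\bullet\subseteq[1,\infty)$, such that $(S,+)$ is a direct sum of copies of $A\oplus\nn_0^{(\nn)}$ and $S^\bullet$ has a transfer homomorphism onto $H$.
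\end{theorem}

\begin{proof}
Choose algebraically independent real numbers $y_1,y_2,\dots,z_1,z_2,\dots$, all greater than $1$, and identify $A$ with a monoid of linear forms in the $y_i$. Let $T_0$ consist of the polynomials over $\nn_0$ in these numbers whose linear part lies in $A\oplus\bigoplus_i\nn_0z_i$. Then $T_0$ is a positive semiring with $(T_0,+)\cong A\oplus\nn_0^{(\nn)}$.

List the elements of $H\setminus\{1\}$ as $h_1,h_2,\dots$, allowing repetitions, and fix a lexicographic monomial order. If $f\in T_0^\bullet$ has leading term $m\prod_iy_i^{\alpha_i}z_i^{\beta_i}$, put
\[
\theta_0(f)=h_1^{\Omega(m)}\prod_ih_i^{\alpha_i+\beta_i},
\]
where $\Omega(m)$ counts the prime factors of $m$ with multiplicity. The pair $(T_0,\theta_0)$ is admissible.

Each admissible pair has only countably many triples $(x,b,c)$ as in Lemma~\ref{l:split}. By a diagonal enumeration, we can therefore build a chain of admissible pairs $(T_i,\theta_i)$, each obtained from its predecessor by that lemma, in which every triple that appears at some stage is split at a later stage. Let $(S,\theta)$ be the union of the chain. It is admissible, and every decomposition $\theta(x)=bc$ lifts to $S^\bullet$. So $\theta$ is a transfer homomorphism. A $T_0$-basis of $T_i$ extends to one of $T_{i+1}$, and hence $S$ is a free $T_0$-semimodule. This gives the assertion about $(S,+)$.
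\end{proof}

\begin{cor} \label{c:independence}
The following statements hold.
\begin{enumerate}
\item[(1)] There is a positive semiring other than $\nn_0$ whose additive monoid is factorial and whose multiplicative monoid is half-factorial. In particular, its additive monoid is Krull and its multiplicative monoid is transfer Krull.
\item[(2)] For all $r,r'\in[1,\infty]$ there is a positive semiring $S$, with both monoids atomic, such that $\rho(S,+)=r$ and $\rho(S^\bullet)=r'$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{t:independence} with $A=\{0\}$ and $H\cong(\nn_0,+)$.

For (2), recall that $\langle p,q\rangle\subseteq\nn_0$ has elasticity $q/p$ when $1<p<q$ are coprime, and that the elasticity of a direct sum is the supremum of the elasticities of its summands. Hence every element of $[1,\infty]$ is the elasticity of a nontrivial submonoid of $\nn_0^{(\nn)}$. Apply Theorem~\ref{t:independence} to two such submonoids $A$ and $H$, of elasticities $r$ and $r'$.
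\end{proof}

\end{document}
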